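# Exact Algebraic Tails of Correlations in Disordered Long-Range Quantum Ising Magnets

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the ground state of the Ising model with random transverse fields and couplings of either sign that fall off as $1/\ell^\alpha$, in any dimension $d<\alpha$. The model is interacting and gapless. At strong disorder we prove that the spin correlation decays exactly as $1/\ell^\alpha$, and we determine its amplitude and limiting distribution. This establishes and sharpens a law that had been inferred from numerics in one dimension. We also find where its universality ends. For uniformly distributed fields, any given moment of order below two is universal at strong disorder. The second moment of the ferromagnet instead has a decay exponent that depends on the disorder strength.

---

With short-range couplings, strong disorder leads to exponential decay in space. This is known both for single-particle states [1] and for ground-state correlations of the Ising model in a random transverse field [2]. Trapped ions, Rydberg atoms and polar molecules interact instead through power laws $1/\ell^\alpha$. For a single particle with such hopping there is now a substantial rigorous theory of localization [1,3].

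Less is known for interacting systems. Botzung *et al.* [4] proposed that correlations in disordered long-range wires decay algebraically, with an exponent fixed by $\alpha$ alone. Their evidence was perturbation theory and numerics for free fermions, and simulations of Ising chains of 100 spins. The clustering theorems of Refs. [5,6] do not settle the Ising case: they give only upper bounds, reach the exponent $\alpha$ for $\alpha>2d$, and need a spectral gap, which the random fields close. Exact asymptotics are known for classical ferromagnets without disorder [7]. The random quantum ferromagnet has been studied by a non-rigorous strong-disorder renormalization group [8].

Here we treat the gapless interacting model rigorously, for all $\alpha>d$. At strong disorder we find the following. (i) The bound $\ell^{-\alpha}$ holds in the sense of moments, even for frustrated couplings. (ii) The rescaled correlation converges in law to the time overlap of two independent local response functions. (iii) For uniformly distributed fields, the averaged correlation is asymptotic to a nonzero multiple of $\ell^{-\alpha}$. (iv) Higher moments are governed by rare resonances, and their exponent can depend on the disorder strength.

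*Model.—* For finite $\Lambda\subset\mathbb Z^d$ let
$$H=\sum_{\{u,v\}\subset\Lambda}J_{uv}\,\sigma^x_u\sigma^x_v+\sum_{v\in\Lambda}h_v\sigma^z_v,\qquad |J_{uv}|\le \frac{J}{|u-v|^{\alpha}},\quad \alpha>d. \tag{1}$$
The fields are i.i.d., with
$$\mathbb P(|h_v|\le y)\le (y/W)^\lambda\quad\text{for all }y>0,\qquad d/\alpha<\lambda\le1. \tag{2}$$
The Ising chain of Ref. [4] has fields uniform on $[\cos\theta-W,\cos\theta+W]$. It satisfies (2) with $\lambda=1$, with equality for $y\le W-|\cos\theta|$.

The ground state $\Omega$, of energy $E_0$, is almost surely unique by the Perron–Frobenius theorem, and $\langle\sigma^x_v\rangle=0$. The trial state $\sigma_v^x\Omega$ shows that the gap is at most $2\min_v|h_v|$. We consider
$$G_{ij}(t)=\langle\Omega|\sigma^x_i e^{-|t|(H-E_0)}\sigma^x_j|\Omega\rangle,\qquad S_{ij}=G_{ij}(0),\qquad \ell=|i-j|.$$
Throughout, we fix an exponent $p$ with $\lambda\le p<2\lambda$. *Strong disorder* means $W\ge W_0J$, where $W_0$ depends only on $d,\alpha,\lambda,p$.

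*Localized phase.—* Our first result needs no assumption on the signs of the couplings.

**Theorem 1.** *At strong disorder, $G_{ij}(t)$ converges almost surely as $\Lambda\uparrow\mathbb Z^d$. In every finite volume and in the limit,*
$$\mathbb E\,\sup_t|G_{ij}(t)|^p\le C\,\ell^{-\alpha p},\qquad C=C(d,\alpha,\lambda,p). \tag{3}$$

The proof turns the decimation picture of Ref. [8] into inequalities. Spins with small fields are grouped into clusters, and each cluster is eliminated at the time scale on which it flips. We show that all the eliminations together enlarge the bound on the remaining couplings only by a factor close to one.

*Correlation functions.—* From now on $G$ denotes the infinite-volume limit. Define
$$F_i(t)=\sum_vG_{iv}(t).$$

**Theorem 2.** *Let $J_{uv}=J_0|u-v|^{-\alpha}$ with $J_0=\pm J$. At strong disorder, $F_i\in L^2(\mathbb R)$ almost surely, and as $\ell\to\infty$*
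$$\ell^\alpha S_{ij}+J_0\int_{\mathbb R}F_i(t)F_j(t)\,dt\longrightarrow0\quad\text{in probability}. \tag{4}$$
*Let $F,F'$ be independent copies of $F_0$, and put $\Xi=\int FF'\,dt$. Then $\ell^\alpha S_{ij}$ converges in law to $-J_0\Xi$, and*
$$\ell^{\alpha q}\,\mathbb E|S_{ij}|^q\longrightarrow J^q\,\mathbb E|\Xi|^q\in(0,\infty),\qquad 0<q<p. \tag{5}$$
*If $p>1$, then also*
$$\ell^\alpha\,\mathbb E S_{ij}\longrightarrow-J_0\int_{\mathbb R}\big(\mathbb EF(t)\big)^2dt\ \ne\ 0. \tag{6}$$

For $d=\lambda=1$, Eq. (6) is the law $S_x(\ell)\sim\ell^{-\alpha}$ of Ref. [4], now with its sign and amplitude, for every $\alpha>1$. It is a quantum, disordered counterpart of the classical formula "coupling times squared susceptibility" [7].

*Limits of universality.—* Two distant spins with very small fields can lock to each other, and such pairs affect the high moments.

**Theorem 3.** *In the setting of Theorem 2, assume equality in (2) for $y\le J/2$. There is $c>0$ such that, for large $\ell$:*

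*(a) for either sign of $J_0$, $\ \mathbb P(|S_{ij}|\ge\frac14)\ge c\,\ell^{-2\alpha\lambda}$;*

*(b) for $J_0<0$, $\ \mathbb P(S_{ij}\ge\frac14)\ge c\,\ell^{-2\alpha\lambda(1-\varrho)}/\ln\ell$, where $\varrho=(J/2W)^\lambda$.*

Let $\gamma_q$ be any limit point of $-\ln\mathbb E|S_{ij}|^q/\ln\ell$. We have $|S_{ij}|\le1$, and $p$ may approach $2\lambda$ as $W$ grows. The three theorems therefore give
$$\lim_{W/J\to\infty}\gamma_q=\alpha\min(q,2\lambda).$$
For $q<2\lambda$ this value is reached at finite $W$. For $q\ge2\lambda$ the ferromagnet obeys
$$\alpha p\le\gamma_q\le2\alpha\lambda\,\big[1-(J/2W)^\lambda\big]. \tag{7}$$
Its exponent tends to $2\alpha\lambda$ but never equals it, so it depends on $W$. With uniform fields this applies to $\mathbb ES_{ij}^2$. With $d/\alpha<\lambda\le1/2$ it applies to the averaged correlator itself, since $S_{ij}\ge0$.

In summary, the algebraic law for the interacting model holds at strong disorder in every dimension, and it is universal precisely for moments of order below $2\lambda$. Our threshold $W_0$ is not optimized, and we do not claim that it covers the parameters simulated in Ref. [4]. We do not treat $\alpha\le d$, the $\sigma^z$ correlator, excited states, or the fermionic wires of that work.

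---

# Supplemental Material

Section I relates the ground state to a percolation process. Section II develops a renormalization scheme that is valid for every configuration of fields. Section III proves Theorems 1 and 2, and Sec. IV proves Theorem 3.

## I. Percolation representation

This section recalls standard material [2,9,10]. Conjugation by suitable operators $\sigma^x_v$ turns the field term into $-\sum|h_v|\sigma^z_v$ without changing $G$. From now on $h_v$ stands for $|h_v|$. Put $K_{uv}=2J|u-v|^{-\alpha}$ and $K_{uu}=0$.

On each line $\{v\}\times\mathbb R$ place Poisson *cuts* at rate $h_v$. Between lines $u$ and $v$ place Poisson *bridges* at rate $K_{uv}$. Call the resulting law $\mathsf P$. A *path* is finite and self-avoiding. It crosses bridges and moves along lines in either direction, without passing cuts.

Let $\tau^X_{xy}(t)$ be the probability of a path from $(x,0)$ to $(y,t)$ within $X\times\mathbb R$. It is even in $t$ and symmetric in $x,y$. We omit $X$ when it is the whole volume.

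A function is *increasing* if adding bridges or removing cuts cannot decrease it. We use two tools [10].

- *Harris's inequality.* Two increasing functions, or two decreasing ones, are positively correlated.
- *The cutting rule.* If a path is cut into pieces, its probability is at most the product of the probabilities of the pieces, summed over the cutting points. Each bridge at which it is cut contributes $K_{uv}\,dt$. This is the van den Berg–Kesten inequality combined with the Mecke formula.

Up to a constant, $-H=\sum h_v(1+\sigma^z_v)+\sum2|J_{uv}|\Pi_{uv}$, where $\Pi_{uv}$ projects on $\sigma^x_u\sigma^x_v=-\operatorname{sgn}J_{uv}$. Expand $e^{-2\beta H}$ in the $\sigma^x$ basis, between two copies of the uniform superposition. This gives a probability measure $\nu$ on configurations $\omega$ in $\Lambda\times[-\beta,\beta]$. Relative to the Poisson law with bridge rates $2|J_{uv}|$, its density is proportional to $Z(\omega)$, the number of assignments of $\pm1$ to the uncut intervals that satisfy all bridges.

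Since $Z$ is decreasing, Harris's inequality shows that $\nu$ is dominated by $\mathsf P$ on increasing functions. Define the *signed connection* of two points as their relative sign if a path joins them, and $0$ otherwise. Its $\nu$-expectation tends to $G$ as $\beta\to\infty$. Hence
$$|G_{xy}(t)|\le\tau_{xy}(t). \tag{S1}$$

Write $U_r(i)=\{x:|x-i|\le r\}\times[-r,r]$.

**Lemma 1.** *Let $U\subset U'$ be two such boxes in $\Lambda\times[-\beta,\beta]$, and let $\nu'$ be the measure built on $U'$ alone. Let $f$ be a signed connection within $U$. Let $f'$ be $1$ or a signed connection within a box disjoint from $U'$. Then*
$$|\nu(ff')-\nu'(f)\nu(f')|\le2\,\mathsf P(U\leftrightarrow U'^{\,c}).$$

*Proof.* We use Newman's coupling [9]. Discretize time, so that uncut segments and bridges become open edges. As the mesh tends to zero, all the quantities converge by dominated convergence, because $Z\le2^{|\Lambda|+\#\text{cuts}}$.

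Given the states of any other edges, an edge is no more likely to be open under $\nu$ or $\nu'$ than under $\mathsf P$. We can therefore sample the three configurations edge by edge from shared uniform variables, keeping the first two below the third. First sample all edges not contained in $U'$. Then explore the $\mathsf P$-open cluster of $U'^{\,c}$.

The boundary edges of this cluster are closed in all three configurations. Since $Z$ factorizes across them, the conditional laws of $\nu$ and $\nu'$ agree on the remainder, which we sample identically. The two values of $f$ then agree unless the cluster meets $U$. Finally, the $\nu'$ sample is independent of the first step, which determines $f'$. ∎

## II. Renormalization

### A. Scales and clusters

Choose $0<s<\lambda$ and $0<a<\alpha$ with $as>d$ and $2as>\alpha p$. Then
$$\kappa:=as/p\in(\alpha/2,\alpha).$$
Define $b>0$ by $\alpha=a(1+2b)$. For a large integer $\Gamma$ put
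$$R_k=\Gamma^{k/a},\qquad\Delta_k=(100\Gamma)^k,\qquad\varphi_k(x)=\min(1,R_k/|x|)^\alpha .$$
Choose the unit of energy so that $2J=\epsilon$, a small number. For $u\neq v$,
$$K_{uv}\ge\epsilon\,\Gamma^{-k(1+2b)}\varphi_k(u-v),\quad\text{with equality if }|u-v|\ge R_k. \tag{S2}$$

We write $X\lesssim Y$ for $X\le C_\Gamma C^kY$. Here $C$ depends only on $d$ and the exponents, while $C_\Gamma$ may also depend on $\Gamma$. Only finitely many such estimates occur, and the parameters are fixed in this order:

1. $\Gamma$ is so large that each of $\Gamma^{-bk}$, $\Gamma^{-sk}$ and $R_k^{\alpha/2-\kappa}$ is at most $(4C)^{-k}$.
2. $\epsilon$ is small, depending on $\Gamma$.
3. $W$ is large. This is needed only from Sec. III on.

Give each site the integer *mass*
$$\mu_v=\min\{m\ge1:h_v\ge\Gamma^{1-m}\}.$$
Let $\mathcal C_0$ be the family of singletons of the finite set $\Lambda$. We obtain $\mathcal C_{k+1}$ from $\mathcal C_k$ as follows.

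1. Remove the clusters of mass one, and call their union $D_k$.
2. Lower every other mass by one.
3. While two clusters satisfy $\operatorname{dist}(A,A')<R_{k+1}\min(|A|,|A'|)$, merge them and add their masses, using any fixed order.

Each cluster $A$ carries a spanning tree $T_A$: at a merger we join the two trees by an edge that realizes the distance. The sets $D_k$ partition $\Lambda$, and we put $B_k=D_0\cup\dots\cup D_{k-1}$. Similar bookkeeping with masses is used for percolation on layered and stretched lattices [11].

By induction, $|A|\le2^k\mu(A)$ for $A\in\mathcal C_k$. A cluster in $D_k$ thus has at most $2^k$ sites and diameter at most $4^kR_k$. Distinct clusters are at least $R_k$ apart, and $\alpha>d$. So for all $y,z$,
$$\sum_{x\in D_k}\varphi_k(z-x)\le C2^k,\qquad\sum_{x\in D_k}\varphi_k(y-x)\varphi_k(x-z)\lesssim\varphi_k(y-z). \tag{S3}$$
For $u\in A\in\mathcal C_k$ we also have
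$$\sum_{A'\in\mathcal C_k\setminus\{A\},\ |A'|\le|A|}\ \sum_{v\in A'}\varphi_k(u-v)\le C. \tag{S4}$$
Indeed, the clusters in this sum with $2^n\le|A'|<2^{n+1}$ are at distance at least $2^nR_k$ from each other and from $u$. They contribute at most $C2^{n(1-\alpha)}$.

### B. Flow of the couplings

A product of kernels means a matrix product in space and a convolution in time, with $K$ read as $K\delta(t)$. For $x\in\Lambda$ and distinct $u,v\notin B_k$ define
$$P_k(x,u)=\delta_{xu}\delta(t)+(\tau^{B_k}K)_{xu},\qquad I_k(u,v)=(K+K\tau^{B_k}K)_{uv}.$$
A *link* is a single bridge, or two bridges joined by a path in $B_k$. The kernel $I_k$ is the intensity of links, and it plays the role of the renormalized coupling.

Let $g_k$ be the restriction of $\tau^{B_{k+1}}$ to $D_k\times D_k$. Let $\tau^{[k]}$ be the probability of a path in $B_{k+1}$ that visits $D_k$. Cutting at the first and last visits gives
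$$\tau^{B_{k+1}}\le\tau^{B_k}+\tau^{[k]},\qquad\tau^{[k]}\le P_kg_kP_k^T, \tag{S5}$$
and therefore
$$P_{k+1}\le P_k+P_kg_kI_k,\qquad I_{k+1}\le I_k+I_kg_kI_k. \tag{S6}$$
We measure kernels with the norms
$$\|f\|_{(k)}=\int(1+|t|)^be^{|t|/\Delta_k}f(t)\,dt .$$
They are submultiplicative under convolution and decrease with $k$.

For $A\in\mathcal C_k$, let $Q_{k,A}(t)$ be the probability that no path in $(A\cup B_k)\times[0,\infty)$ joins any point at time $0$ to $A\times[t,\infty)$. It is nondecreasing in $t$.

**Proposition 1.** *Put $\vartheta_k=\sqrt\epsilon\,(1-2^{-k})$ and $\rho_k=(1+2^{-k})/2$. For all positive fields and all $k$,*
$$\|I_k(u,v)\|_{(k)}\le(1+\vartheta_k)K_{uv},\qquad\sum_{x\in B_k}\|P_k(x,u)\|_{(k)}\le\vartheta_k, \tag{S7}$$
$$Q_{k,A}(\Delta_k)\ge(\rho_k/\Gamma)^{\mu(A)}. \tag{S8}$$
*Moreover, for $x,y\in D_k$ and $u\notin B_{k+1}$,*
$$g_k(x,y;t)\lesssim\varphi_k(x-y)e^{-|t|/\Delta_{k+1}},\qquad\|g_k(x,y)\|_{(k+1)}\lesssim\Gamma^{k(1+b)}\varphi_k(x-y), \tag{S9}$$
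$$\|(g_kI_k)(x,u)\|_{(k+1)}\lesssim\epsilon\,\Gamma^{-bk}\varphi_k(x-u). \tag{S10}$$

*Proof.* For $k=0$, Eq. (S7) is trivial, and (S8) follows from $1-e^{-h_v}\ge\frac12\Gamma^{1-\mu_v}$. Assume (S7) and (S8) at stage $k$. Write $\Delta=\Delta_k$ and $\eta=4^{-k-2}$.

*Step 1: waiting for a longer time.* Fix $A\in\mathcal C_k$, work in $A\cup B_k$, and write $Q=Q_{k,A}$. For $1\le n\le30\Gamma$ define two events.

- $\mathcal F_n$: a path within the times $[0,2n\Delta]$ joins time $0$ to $A\times[(2n-1)\Delta,2n\Delta]$.
- $\mathcal E_n$: no path within the times $[2n\Delta,\infty)$ joins time $2n\Delta$ to $A\times[(2n+1)\Delta,\infty)$.

These two events are independent, and $\mathsf P(\mathcal E_n)=Q(\Delta)$. By considering the last visit of a path to time $2n\Delta$, we see that $\mathcal E_n$ excludes $\mathcal F_{n'}$ for $n'>n$, and that it implies the event defining $Q(\Delta_{k+1})$. Thus the events $\mathcal E_n\cap\mathcal F_n$ are disjoint, and
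$$Q(\Delta_{k+1})\ge Q(\Delta)\sum_n\mathsf P(\mathcal F_n).$$
So one of two alternatives holds:

- (I) $Q(\Delta_{k+1})\ge3\Gamma Q(\Delta)$;
- (II) $\mathsf P(\mathcal F_n)<1/10$ for some $n$.

In case (II) put $t_*=2n\Delta\le0.6\,\Delta_{k+1}$. Take a path from time $0$ to $A\times[t,\infty)$, with $t\ge t_*$, and follow it until it first reaches time $t_*$. Either this piece realizes $\mathcal F_n$, or it crosses the slab $[t_*-\Delta,t_*]$ inside $B_k$. In the latter case the path continues in $B_k$ until it enters $A$ through a bridge at some point $(u,t')$.

The intensity of such bridges is at most
$$m_u(t')=\sum_{x\in B_k}P_k\big(x,u;r(t')\big),$$
where $r(t')\ge\Delta/2$ is the distance from $t'$ to the farther face of the slab. By (S7),
$$\int m_u(t')e^{|t'-t_*|/\Delta}\,dt'\le\sqrt\epsilon\,(\Delta/2)^{-b}\le\eta. \tag{S11}$$
Harris's inequality gives $Q(t_*)\ge\frac9{10}(1-\eta)^{|A|}$. Hence, in both cases (I) and (II),
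$$Q_{k,A}(\Delta_{k+1})\ge(\rho_k/\Gamma)^{\mu(A)-1}(1-\eta)^{|A|}\qquad\text{if }\mu(A)\ge2. \tag{S12}$$

*Step 2: removing the clusters of mass one.* If $\mu(A)=1$, alternative (I) would give $Q\ge3/2$, so (II) holds. Put $f=1-Q$, with $f(t)=1$ for $t\le0$. The decomposition in Step 1 and the cutting rule give
$$f(t)\le\tfrac1{10}f(t-t_*)+\sum_{u\in A}\int m_u(t')f(t-t')\,dt',\qquad t\ge t_*.$$
Let $\chi=2/\Delta_{k+1}$ and $\Phi_T=\sup_tf(t)e^{\chi\min(t,T)}$, which is finite. Since $e^{\chi t_*}<4$, Eq. (S11) yields
$$\Phi_T\le\max\{4,\ (0.4+4|A|\eta)\Phi_T\}.$$
Here $4|A|\eta\le1/4$, so $\Phi_T\le4$. Letting $T\to\infty$ gives
$$\tau^{A\cup B_k}_{xy}(t)\le f(|t|)\le4e^{-2|t|/\Delta_{k+1}},\qquad x,y\in A.$$

Let $\hat g$ be the block-diagonal kernel on $D_k$ with these blocks. It satisfies both bounds in (S9), because $\varphi_k\ge4^{-k\alpha}$ within a cluster. Let $I'$ be the part of $I_k$ that joins different clusters of $D_k$. Cutting a path at every change of cluster gives
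$$g_k\le\sum_{n\ge0}\hat g\,(I'\hat g)^n .$$
By (S2), (S3) and (S7),
$$\|(I'\hat g)(x,y)\|_{(k+1)}\lesssim\epsilon\,\Gamma^{-bk}\varphi_k(x-y).$$
Using (S3) again, each further factor $I'\hat g$ reduces the bound by at least one half. This proves (S9), and one more multiplication by $I_k$ proves (S10).

The increments in (S6) therefore satisfy
$$\|(I_kg_kI_k)(u,v)\|_{(k+1)}\lesssim\epsilon\,\Gamma^{-bk}K_{uv},\qquad\sum_x\|(P_kg_kI_k)(x,u)\|_{(k+1)}\lesssim\epsilon\,\Gamma^{-bk}.$$
By the choice of $\Gamma$ and $\epsilon$, both prefactors are below $\vartheta_{k+1}-\vartheta_k$. This gives (S7) at stage $k+1$.

*Step 3: merging.* Let $A\in\mathcal C_{k+1}$ be the union of $A_1,\dots,A_n\in\mathcal C_k$, so that $\mu(A)=\sum_l(\mu(A_l)-1)$. For $u\in A_l$ let $\mathcal X_u$ be the increasing event that one of the following occurs.

- (a) A link with an end at a time in $[0,\Delta_{k+1}]$ joins line $u$ to $D_k$, or to some $A_{l'}\ne A_l$ with $|A_{l'}|\le|A_l|$.
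- (b) A path in $B_{k+1}$, followed by a bridge, joins time $0$ to $\{u\}\times[\Delta_{k+1},\infty)$.

By (S2)–(S4) and (S7), the probability of (a) is $\lesssim\epsilon\,\Gamma^{-2bk}$. By (S7) at stage $k+1$, that of (b) is at most $\sqrt\epsilon\,\Delta_{k+1}^{-b}$. Thus $\mathsf P(\mathcal X_u)\le\eta$.

Suppose that no $\mathcal X_u$ occurs. Consider a path in $(A\cup B_{k+1})\times[0,\infty)$ from time $0$, stopped when it first hits $A\times[\Delta_{k+1},\infty)$. Since (b) fails, it first meets $A$ before time $\Delta_{k+1}$, say in $A_l$. Since (a) fails, it cannot visit $D_k$ or another $A_{l'}$, either before or after that point. So it lies in $A_l\cup B_k$.

Harris's inequality and (S12) now give
$$Q_{k+1,A}(\Delta_{k+1})\ge(1-\eta)^{|A|}\prod_lQ_{k,A_l}(\Delta_{k+1})\ge(1-\eta)^{2|A|}(\rho_k/\Gamma)^{\mu(A)}.$$
Finally, $2|A|\le2^{k+2}\mu(A)$ and $(1-\eta)^{2^{k+2}}\ge1-2^{-k-2}\ge\rho_{k+1}/\rho_k$. This is (S8) at stage $k+1$. ∎

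## III. Decay of correlation functions

### A. Upper bound

For $x\in D_m$ and $u\notin B_{m+1}$ put
$$M(x,u)=\sqrt\epsilon\,4^{-m}\varphi_m(x-u),$$
and set the other entries to zero. Define
$$L=\sum_{n\ge0}M^n,\qquad\pi_k(i)=\sum_{u\in D_k}L(i,u).$$
Thus $L$ is a sum over *chains* of sites whose removal stages strictly increase. By (S6), (S10) and induction, $\int P_k(i,u;t)\,dt\le L(i,u)$.

From (S3) we get $\sum_xM(x,u)\le\frac12$ and $\pi_k\le1+C2^k\sqrt\epsilon\sum_{m<k}4^{-m}\pi_m$. Hence
$$\sum_xL(x,u)\le2,\qquad\pi_k(i)\le2^{k+1}. \tag{S13}$$
By (S5) and (S9),
$$\sup_t\tau^{[k]}_{ij}(t)\lesssim\sum_{x,y\in D_k}L(i,x)\varphi_k(x-y)L(j,y).$$
Each term of the expanded sum goes from $i$ to $j$ in at most $2k+1$ steps, so one step has length at least $\ell/(2k+1)$. If its lower end has stage $m$, its weight is $\lesssim\varphi_m(\ell)$. Suppose that it is the middle step or lies on the side of $i$. The steps before it sum to $\pi_m(i)$. By (S3) and (S13), the steps after it sum to $\lesssim\pi_k(j)$. The side of $j$ is symmetric, so
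$$\sup_t\tau^{[k]}_{ij}(t)\lesssim\sum_{m\le k}\varphi_m(\ell)\big[\pi_m(i)\pi_k(j)+\pi_k(i)\pi_m(j)\big]. \tag{S14}$$

We average this bound using fractional moments, in the spirit of Ref. [1].

**Lemma 2.** *For large $W$, $m\le k$ and $i\ne j$,*
$$\mathbb E\,\pi_k(j)^s\lesssim R_k^{-as},\qquad\mathbb E\,[\pi_m(i)\pi_k(j)]^s\lesssim\big[R_k\min(R_m,\ell)\big]^{-as}.$$

*Proof.* For a tree $T$ with vertices in $\Lambda$ define
$$w(T)=\prod_{v\in T}2^a\Gamma^{\mu_v}\prod_{e\in T}|e|^{-a}.$$
Every cluster $A$ that occurs at stage $k$ satisfies
$$\Gamma^{k+\mu(A)}\le(2|A|)^{-a}\,w(T_A). \tag{S15}$$
This holds initially, and it is unchanged when $k$ rises and the mass falls by one. At a merger through an edge $e$ we have $\Gamma^{-k}\le\min(|A|,|A'|)^a|e|^{-a}$. Together with $2\max(|A|,|A'|)\ge|A\cup A'|$, this preserves (S15).

Consider a chain from $j$ to $D_k$. Join the trees of the removed clusters that it visits by the steps of the chain, and call the result $T$. A step from $D_m$ has weight $M(x,u)\le\Gamma^m|x-u|^{-a}$. By (S15), the chain therefore has weight at most $\Gamma^{-k}w(T)$. Different chains give different trees, and every vertex other than $j$ has $\mu_v\ge2$.

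By (2) and $s<\lambda$,
$$\delta:=\mathbb E\big[(2^a\Gamma^{\mu_v})^s;\ \mu_v\ge2\big]\le C_\Gamma W^{-\lambda}.$$
Give each non-root vertex the weight $\delta$ and each edge the weight $|e|^{-as}$. The total weight $z_n$ of rooted trees of depth at most $n$ obeys $z_{n+1}\le\exp(C\delta z_n)$, since $as>d$. So all rooted trees together have weight $1+O(\delta)$. The first claim follows from $(\sum y_l)^s\le\sum y_l^s$.

A tree containing $i$ and $j$ is a path with rooted trees attached. The $n$-fold convolution of $|x|^{-as}$ is at most $C^n|x|^{-as}$. For small $\delta$, such trees therefore have total weight at most $C\ell^{-as}$.

Now take a chain from $i$ to $D_m$ and a chain from $j$ to $D_k$. If they visit no common cluster, their trees are disjoint and the expectation factorizes. These pairs contribute $\lesssim\Gamma^{-s(m+k)}$.

Otherwise, stop the first chain when it first enters a cluster visited by the second. Its continuations sum to at most $2^{m+1}$, by (S13). What remains forms a single tree $T$ containing $i$ and $j$, with $\mu_v\ge2$ at all other vertices. This tree determines the truncated pair, whose weight is at most $\Gamma^{-k}w(T)$. These pairs contribute $\lesssim\Gamma^{-sk}\ell^{-as}$. ∎

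Write $\|X\|_p=(\mathbb E|X|^p)^{1/p}$. If $p<1$, we apply the triangle inequality to $\|\cdot\|_p^p$. Since $s<p$ and $\pi_k\le2^{k+1}$, Lemma 2 gives
$$\|\pi_k(j)\|_p\lesssim R_k^{-\kappa},\qquad\|\pi_m(i)\pi_k(j)\|_p\lesssim[R_k\min(R_m,\ell)]^{-\kappa}.$$
Insert this in (S14), and use $\varphi_m(\ell)=\ell^{-\alpha}\min(R_m,\ell)^\alpha$ and $\kappa<\alpha$:
$$\big\|\sup_t\tau^{[k]}_{ij}(t)\big\|_p\lesssim R_k^{\alpha-2\kappa}\,\ell^{-\alpha}. \tag{S16}$$
Because $2\kappa>\alpha$, the left side is at most $C_\Gamma4^{-k}\ell^{-\alpha}$. Summing over $k$ and using (S1) proves (3) in finite volume.

Interpolating between the two bounds in (S9) gives $\|g_k(x,y)\|_{L^2(dt)}\lesssim R_k^{\alpha/2}\varphi_k(x-y)$. Hence $\sum_x\|\tau^{[k]}_{ix}\|_{L^2(dt)}\lesssim R_k^{\alpha/2}\pi_k(i)$, and so
$$Y_i:=\sum_x\|\tau_{ix}\|_{L^2(dt)}\quad\text{satisfies}\quad\|Y_i\|_p\le C_\Gamma. \tag{S17}$$
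The resulting bounds on $\tau$ are uniform in $\Lambda$ and in large $W$. They extend to $\mathbb Z^d$ by monotone convergence.

### B. Thermodynamic limit

For fixed $k$, induction with (S5) and (S9) gives the deterministic bound
$$\tau^{B_k}_{xy}(t)\le C_k\,\varphi_0(x-y)\,e^{-|t|/\Delta_k}. \tag{S18}$$
So the probability of leaving $U_r(i)$ from $(i,0)$ within $B_k$ tends to zero as $r\to\infty$, uniformly in $\Lambda$. The probability of reaching a site outside $B_k$ is at most $\sum_{k'\ge k}\pi_{k'}(i)$. By Lemma 2 and (S13), its mean tends to zero as $k\to\infty$, again uniformly.

Thus all percolation clusters in $\mathbb Z^d\times\mathbb R$ are almost surely bounded. A box meets finitely many clusters, so for almost all fields
$$\mathsf P\big(U_r(i)\leftrightarrow U_{r'}(i)^c\big)\to0\qquad(r'\to\infty). \tag{S19}$$

Let $\varsigma_i(u,t)$ be the signed connection of $(i,0)$ and $(u,t)$ within $U_r(i)$. By Lemma 1 and (S19), $\nu(\varsigma_i(u,t))$ has a limit $G^r_{iu}(t)$ as $\beta$ and $\Lambda$ grow. Dropping the restriction to $U_r(i)$ changes the expectation by at most $\mathsf P((i,0)\leftrightarrow U_r(i)^c)$. Hence the infinite-volume $G$ exists and equals $\lim_rG^r$. This completes the proof of Theorem 1.

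Since $|G^r|\le\tau$, Eq. (S17) also shows that $F_i^r:=\sum_uG^r_{iu}$ converges to $F_i$ in $L^2(dt)$, almost surely.

### C. Asymptotic behavior

Let $\ell>4r$. Call a path from $(i,0)$ to $(j,0)$ *direct* if it consists of a piece in $U_r(i)$, one bridge, and a piece in $U_r(j)$. Let $\mathcal N_r$ be the increasing event that a non-direct path exists.

**Lemma 3.** $\displaystyle\lim_{r\to\infty}\limsup_{\ell\to\infty}\ \ell^\alpha\,\|\mathsf P(\mathcal N_r)\|_p=0.$

*Proof.* It suffices to give bounds uniform in finite $\Lambda$. By (S16), paths that leave $B_k$ contribute at most $C_\Gamma4^{-k}\ell^{-\alpha}$. By (S18), paths in $B_k$ that reach time $\pm r$ contribute at most $C_ke^{-2r/\Delta_k}\ell^{-\alpha}$.

On any other non-direct path, the first bridge $(u,x)$ leaving $U_r(i)$ differs from the last bridge $(y,v)$ entering $U_r(j)$. These paths contribute at most
$$C_k\sum_{\substack{|u-i|\le r<|x-i|\\|v-j|\le r<|y-j|}}\varphi_0(i-u)\varphi_0(u-x)\varphi_0(x-y)\varphi_0(y-v)\varphi_0(v-j).$$
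One of the three middle steps has length at least $\ell/6$, and we bound it by $C\ell^{-\alpha}$. The remaining sum factorizes. It contains a factor bounded by $\sum_{|x|>r}(\varphi_0*\varphi_0)(x)$, which tends to zero. Let $r\to\infty$ and then $k\to\infty$. ∎

Let $n$ be the number of bridges $(u,v,t)$ between $U_r(i)$ and $U_r(j)$. Summing over these bridges, define
$$\mathcal O=-\sum\operatorname{sgn}(J_{uv})\,\varsigma_i(u,t)\,\varsigma_j(v,t).$$
This differs from the signed connection of $(i,0)$ and $(j,0)$ by at most $1_{\mathcal N_r}+(n+1)1_{n\ge2}$. By domination, the second term has $\nu$-mean at most $C_r\ell^{-2\alpha}$.

Adding a bridge between unconnected points halves $Z$. If its ends are already connected and $\varsigma_i\varsigma_j\ne0$, then $(i,0)\leftrightarrow(j,0)$. The Mecke formula therefore gives
$$\Big|\nu(\mathcal O)+\sum_{u,v}J_{uv}\int\nu\big(\varsigma_i(u,t)\varsigma_j(v,t)\big)dt\Big|\le C_r\,\ell^{-\alpha}\tau_{ij}(0).$$
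By Lemma 1, the expectation in the integrand factorizes up to an error $4\mathsf P(U_r(i)\leftrightarrow U_{\ell/2}(i)^c)$. Pass to infinite volume and use Lemma 3, (S16) and (S19). We obtain
$$\ell^\alpha\Big[S_{ij}+\sum_{u,v}J_{uv}\int G^r_{iu}(t)G^r_{jv}(t)\,dt\Big]\to0$$
in probability, as first $\ell\to\infty$ and then $r\to\infty$. For fixed $r$ we have $\ell^\alpha J_{uv}\to J_0$. Translation invariance and $F^r_i\to F_i$ now prove (4).

The function $F_0$ can be approximated in probability by functions of finitely many fields. So $(F_i,F_j)$ converges in law to an independent pair. Equation (3) supplies uniform integrability, which gives the limits in (5) and (6). For (6) we also use Fubini's theorem, justified by (S17).

It remains to show that these limits are nonzero. Jensen's inequality gives $G_{00}(t)\ge e^{-2h_0|t|}$, and hence
$$F_0(t)\ge e^{-2h_0|t|}-\Sigma,\qquad\Sigma=\sum_{x\ne0}\sup_t\tau_{0x}(t).$$
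Each term of $\Sigma$ is at most $\min(1,CJ/h_0)$, because the uncut interval through $(0,0)$ must carry a bridge. So each term tends to zero in $L^p$ as $W/J\to\infty$. By (S16), $\alpha\min(p,1)>d$ and dominated convergence, $\|\Sigma\|_p<1/2$ at strong disorder.

It follows that $F_0\ne0$ with positive probability. Two independent copies then lie close to the same nonzero element of $L^2$ with positive probability, so $\mathbb P(\Xi>0)>0$. If $p>1$, we also get $\mathbb EF(t)>0$ for small $t$. This proves Theorem 2. ∎

## IV. Rare resonances

### A. Couplings of either sign

Work in a finite volume, and put $B=\Lambda\setminus\{i,j\}$. We first show that, with probability at least $1/2$,
$$\int(K\tau^BK)_{ij}\,dt\le\sqrt\epsilon\,K_{ij}. \tag{S20}$$
This event does not involve $h_i$ or $h_j$. Run the renormalization with auxiliary fields at $i$ and $j$, so small that each of their masses exceeds the total mass of $B$. If no site of $B$ is ever merged with $i$ or $j$, then $B_k=B$ at some stage, and (S7) gives (S20).

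Otherwise, consider the first such merger, at stage $k$. It involves a cluster $A\subset B$ joined to $i$ or $j$ by an edge with $|e|<2R_k$. By (S15), $2^aw(T_A)|e|^{-a}\ge1$. Markov's inequality and the tree sum in Lemma 2 bound the probability of this by $O(\delta)$, which proves the claim.

Assume (S20). Set $h_i=h_j=0$, omit the bond $J_{ij}$, and fix $(\sigma^x_i,\sigma^x_j)=(1,\pm1)$. The corresponding counts $Z_\pm(\omega)$ agree unless a link through $B$ joins lines $i$ and $j$. Divide line $i$ into short intervals and apply Harris's inequality. This shows that there is no such link with probability at least $e^{-2\beta\sqrt\epsilon K_{ij}}$.

Since $Z_\pm$ are decreasing, Harris's inequality also shows that each of the two partition functions is at least this factor times the other. The two ground-state energies therefore differ by at most $\sqrt\epsilon K_{ij}=2\sqrt\epsilon\,|J_{ij}|$. Once the bond is restored, the lowest energies in the sectors $\sigma^x_i\sigma^x_j=\pm1$ differ by at least $|J_{ij}|$.

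Now restore fields $h_i,h_j\le|J_{ij}|/16$. By the variational principle, the ground state has weight at most $2(h_i+h_j)/|J_{ij}|\le1/4$ in the upper sector. Hence
$$\mathbb P\big(|S_{ij}|\ge\tfrac12\big)\ge\tfrac12\big(J\ell^{-\alpha}/16W\big)^{2\lambda}.$$
The bound is uniform in $\Lambda$, which proves Theorem 3(a). ∎

### B. The ferromagnet

By Griffiths' inequality [12], applied in the path-integral representation, deleting ferromagnetic bonds cannot increase $S_{ij}$. Keep only the bond $ij$ and two disjoint nearest-neighbor chains of $n$ sites, starting at $i$ and at $j$.

Suppose that the fields on one chain satisfy $h_1,\dots,h_n\le J/2$. Consider its Majorana edge operator [13],
$$\Psi=\sum_{l=1}^nc_l\,\sigma^z_1\cdots\sigma^z_{l-1}\sigma^x_l,\qquad c_l=\prod_{m<l}\frac{h_m}J .$$
With $\xi=\prod_{m\le n}(h_m/J)$, direct computation gives
$$\Psi^2=\sum_lc_l^2\le\tfrac43,\qquad\{\Psi,\sigma^x_1\}=2,\qquad\|[H_{\rm chain},\Psi]\|=2J\xi .$$
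Let $\psi$ be the ground state of the chain. The states $\psi$ and $\Psi\psi$ have opposite parity. The unit vector $(\psi+\Psi\psi/\|\Psi\|)/\sqrt2$ thus has excess energy at most $J\xi$, and it has $\langle\sigma^x_1\rangle\ge\sqrt3/2$. Using the product of two such vectors as a trial state for the coupled chains gives
$$S_{ij}\ge\tfrac34-\ell^\alpha(\xi+\xi').$$

Each condition $h_m\le J/2$ has probability $\varrho$. Given these conditions, the variables $\lambda\ln(J/2h_m)$ are independent unit exponentials. If their sum exceeds $y=\lambda\ln(4\ell^\alpha)$, then $\xi\le\ell^{-\alpha}/4$. Choose $n-1=\lfloor\varrho y\rfloor$. By Stirling's formula, the probability that all this happens on one chain is at least
$$\varrho^n\,\frac{e^{-y}y^{n-1}}{(n-1)!}\ge c\,\frac{e^{-(1-\varrho)y}}{\sqrt y}.$$
The two chains are independent, and squaring proves Theorem 3(b). ∎

## References

1. M. Aizenman and S. Molchanov, Commun. Math. Phys. **157**, 245 (1993).
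2. M. Campanino, A. Klein and J. F. Perez, Commun. Math. Phys. **135**, 499 (1991); A. Klein, Ann. Probab. **22**, 1227 (1994); M. Aizenman, A. Klein and C. M. Newman, "Percolation methods for disordered quantum Ising models" (1993).
3. H. Jiang and Y. Shi, arXiv:2611.02724 and arXiv:2612.05335.
4. T. Botzung, D. Vodola, P. Naldesi, M. Müller, E. Ercolessi and G. Pupillo, arXiv:1810.09779.
5. M. B. Hastings and T. Koma, Commun. Math. Phys. **265**, 781 (2006).
6. M. C. Tran *et al.*, Phys. Rev. X **10**, 031009 (2020); Z. Wang and K. R. A. Hazzard, arXiv:2208.13057.
7. Y. Aoun, arXiv:2007.00116, extending an Ising result of C. M. Newman and H. Spohn.
8. R. Juhász, I. A. Kovács and F. Iglói, arXiv:1405.3517.
9. C. M. Newman, "Disordered Ising systems and random cluster representations," in *Probability and Phase Transition* (Kluwer, 1994).
10. C. Bezuidenhout and G. Grimmett, Ann. Probab. **19**, 984 (1991); G. Last and M. Penrose, *Lectures on the Poisson Process* (Cambridge, 2017).
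11. H. Kesten, V. Sidoravicius and M. E. Vares, "Oriented percolation in a random environment," Electron. J. Probab. **27** (2022); M. R. Hilário, M. Sá, R. Sanchis and A. Teixeira, arXiv:2311.14644.
12. R. B. Griffiths, J. Math. Phys. **8**, 478 (1967).
13. A. Yu. Kitaev, Phys.-Usp. **44**, 131 (2001).
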